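# Applicative bisimulation up to context is sound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up-to-context techniques for the λ-calculus are available for environmental bisimilarity, in which two functions are tested on related arguments. For applicative bisimilarity, in which they are tested on the same argument, soundness is an open problem going back to Lassen. We prove soundness for the pure call-by-name and call-by-value calculi. Contexts may bind variables. The technique may be combined with reduction and, in simulation proofs, with similarity on the answering side. We also show that, in call-by-name, it is not below the companion of the simulation game.

## 1. Introduction

A bisimulation proof can often be shortened by erasing a context that two derivatives share, and relating only the terms in its holes. On first-order labelled transition systems (LTSs) this technique, *up-to-context*, belongs to an algebraic theory built on compatible functions and their union, the *companion* [PS11, Pou16].

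Madiot, Pous and Sangiorgi [MPS21] bring that theory to λ-calculi. For the pure call-by-name calculus they prove that up-to-context is below the companion, hence sound, in an LTS that captures environmental bisimilarity [SKS11]. A state of this LTS records the values produced so far. A label contains a context, which each side fills with its own values. A user of the technique must therefore maintain environments and test functions on all pairs of *related* arguments.

Abramsky's applicative bisimilarity [Abr90] asks for less: states are terms, and two functions are tested on the *same* argument. Whether up-to-context is sound for this game is a question of Lassen [Las98a, Las98b], recorded as open in [MPS21] and [BLP19a]. The difficulty appears when a context applies related functions $\lambda x.P$ and $\lambda x.Q$ to related arguments $A$ and $B$. The game relates $P\{A/x\}$ to $Q\{A/x\}$, and the context closure relates $Q\{A/x\}$ to $Q\{B/x\}$. Joining the two needs up-to-transitivity, which is unsound for weak bisimilarity.

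We answer the question positively, in call-by-name and in call-by-value (Theorem 2.2). Thus, in the pure calculi, up-to-context needs neither environments nor related arguments. The route of [MPS21] is not available for this theorem: in call-by-name, up-to-context is not below the companion of the applicative simulation game.

The closest earlier results are Lassen's restricted forms of the technique [Las98a, Las98b] and the versions for step-counting preorders [San98]. Other approaches change the game. They use related arguments [KW06, SKS11, KM14], or fresh variables as arguments [Las99, BLP19b]; the latter choice is incomplete for contextual equivalence in the two calculi considered here.

Our proofs use several classical tools:

- Böhm trees up to infinite η-expansion, and the Böhm-out technique [Nak75, Hyl76, Wad76, Bar84];
- labelled reduction [Hyl76, Wad76];
- syntactic projections [MST96] and eager normal forms [Las05];
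- computability predicates [Tai67] and step-indexing [AM01].

Section 2 states the theorem and reduces it to a property of a single relation. Sections 3 and 4 prove that property for the two calculi. Section 5 gives the example concerning the companion.

### Notations

Terms are $M ::= x \mid \lambda x.M \mid MM$, up to α-conversion, and $=_\beta$ is β-conversion. We set $I\triangleq\lambda x.x$ and $\Omega\triangleq(\lambda x.xx)(\lambda x.xx)$. We write $\vec A$ for a possibly empty list, and $M\,\Omega^k$ for $M$ applied to $k$ copies of $\Omega$. Relations extend pointwise to substitutions and to lists of equal length. Juxtaposition of relations denotes composition.

## 2. First-order simulation and up-to techniques

In call-by-name, reduction is $(\lambda x.P)A\vec B\to P\{A/x\}\vec B$, and an *argument* is a closed term.

In call-by-value, values $V,W$ are variables or abstractions, and evaluation contexts are $E::=[\cdot]\mid EV\mid ME$. Reduction is $E[(\lambda x.P)V]\to E[P\{V/x\}]$, and an *argument* is a closed value.

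In both calculi, $\Rightarrow$ is the reflexive transitive closure of $\to$, and $M{\Downarrow}$ means that $M$ reduces to an abstraction. Closing substitutions map variables to arguments.

The *applicative LTS* has the closed terms as states. Its transitions are $M\xrightarrow{\tau}M'$ when $M\to M'$, and $\lambda x.P\xrightarrow{A}P\{A/x\}$ for each argument $A$. With the usual weak transitions, put
$$\mathbf{ws}(\mathcal S)\triangleq\{(M,N)\mid \text{if } M\xrightarrow{\mu}M' \text{ then } N\overset{\hat\mu}{\Longrightarrow}N' \text{ and } M'\,\mathcal S\,N' \text{ for some } N'\},$$
and $\mathbf{wp}(\mathcal S)\triangleq\mathbf{ws}(\mathcal S)\cap\mathbf{ws}(\mathcal S^{-1})^{-1}$. Their greatest fixed points are applicative *similarity* $\lesssim$ and *bisimilarity* $\approx$. By determinism, ${\approx}={\lesssim}\cap{\gtrsim}$, and $M\lesssim N$ holds iff $M\vec A{\Downarrow}$ implies $N\vec A{\Downarrow}$ for all arguments $\vec A$.

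Both relations extend to open terms through closing substitutions. We use the standard fact that $\lesssim$ is then a precongruence containing β-conversion, restricted to value arguments in call-by-value [Abr90, EHR92, How96].

Let $\mathcal C(\mathcal R)$ consist of the closed pairs $(C[\vec P],C[\vec Q])$ such that $P_i\theta\,\mathcal R\,Q_i\theta$ for all $i$ and all closing $\theta$. The context $C$ may bind variables of $\vec P$ and $\vec Q$. We validate a larger function.

**Definition 2.1.** $\mathcal F(\mathcal R)$ is the least relation $\mathcal S$ on closed terms that contains $\mathcal R$ and $\lesssim$ and satisfies:

1. if $M_1\,\mathcal S\,N_1$ and $M_2\,\mathcal S\,N_2$, then $M_1M_2\;\mathcal S\;N_1N_2$;
2. if $P\{A/x\}\,\mathcal S\,Q\{A/x\}$ for all arguments $A$, then $\lambda x.P\;\mathcal S\;\lambda x.Q$;
3. if $M\to M'\,\mathcal S\,N$, then $M\,\mathcal S\,N$;
4. if $M\,\mathcal S\,N'\lesssim N$, then $M\,\mathcal S\,N$.

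An induction on contexts gives $\mathcal C(\mathcal R)\subseteq\mathcal F(\mathcal R)$. Since $\mathcal F$ is monotone and idempotent, the functions below it are closed under union and composition.

**Theorem 2.2.** *In call-by-name and in call-by-value, if $\mathcal R\subseteq\mathbf{ws}(\mathcal F(\mathcal R))$ then $\mathcal R\subseteq{\lesssim}$.*

**Corollary 2.3.** *Let $\mathcal S$ be ${\Rightarrow}\,\mathcal C(\mathcal R)\,{\Leftarrow}$. In both calculi, each of the following conditions implies $\mathcal R\subseteq{\approx}$:*

1. *$\mathcal R\subseteq\mathbf{wp}(\mathcal S)$;*
2. *whenever $M\,\mathcal R\,N$ and one of the two terms converges, $M\Rightarrow\lambda x.P$ and $N\Rightarrow\lambda x.Q$ with $P\{A/x\}\,\mathcal S\,Q\{A/x\}$ for all arguments $A$.*

*Proof.* For (1), apply the theorem to $\mathcal R$ and $\mathcal R^{-1}$. For (2), apply it to ${\Leftarrow}\mathcal R$ and ${\Leftarrow}\mathcal R^{-1}$. ∎

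To prove the theorem, we make the removal of a context a move of the game.

**Definition 2.4.** A relation $\mathcal S$ on closed terms is a *splitting simulation* if $M\,\mathcal S\,N$ implies at least one of the following:

- **(abs)** $M=\lambda x.P$, $N{\Downarrow}$, and $P\{A/x\}\;\mathcal S\;NA$ for all arguments $A$;
- **(red)** $M\to M'$ and $M'\,\mathcal S\,N$;
- **(app)** $M=M_1M_2$, and there are $N_1,N_2$ with $M_1\,\mathcal S\,N_1$, $M_2\,\mathcal S\,N_2$ and $N_1N_2\lesssim N$.

We write $\lhd$ for the largest splitting simulation.

The composite $\lhd{\lesssim}$ is a splitting simulation, and only (abs) applies to an abstraction. This gives two properties that we use freely:

- if $M\lhd N\lesssim N'$, then $M\lhd N'$;
- if $\lambda\vec x.P\lhd N$, then $P\{\vec A/\vec x\}\lhd N\vec A$ for all arguments $\vec A$.

**Lemma 2.5.** *If $\mathcal R\subseteq\mathbf{ws}(\mathcal F(\mathcal R))$, then $\mathcal F(\mathcal R)$ is a splitting simulation.*

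*Proof.* We use induction on the definition of $\mathcal F(\mathcal R)$. A pair $(M,N)$ of $\mathcal R$ or $\lesssim$ lies in $\mathbf{ws}(\mathcal F(\mathcal R))$. Using rule 4, it satisfies (red) if $M$ reduces, and (abs) otherwise. Rules 1, 2 and 3 yield (app), (abs) and (red) respectively. Rule 4 preserves each clause. ∎

It remains to prove ${\lhd}\subseteq{\lesssim}$.

## 3. Call-by-name λ-calculus

We use the terms
$$\mathsf P_k\triangleq\lambda x_1\dots x_k z.\,z\,x_1\dots x_k,\qquad \mathsf U^k_i\triangleq\lambda x_1\dots x_k.\,x_i,\qquad \mathsf O_k\triangleq\lambda x_1\dots x_k.\,\Omega,$$
and $\top\triangleq(\lambda xy.xx)(\lambda xy.xx)$, which reduces to $\lambda y.\top$.

**Structure of the proof.** We introduce a comparison of trees, $\sqsubseteq$, coarser than $\lesssim$. We show that $M\lhd N$ implies $M\sqsubseteq N$, treating first the identity, then tuples, and then all terms. With this information on trees, an induction on reduction steps gives $M\lesssim N$.

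### 3.1. Comparing trees

Apply a possibly open term $M$ to lists $\vec y$ of fresh variables. Exactly one of three cases occurs:

- $M$ is *solvable*: $M\vec y\Rightarrow x\vec A$ for all long enough $\vec y$. We call $x$ its *head*.
- $M$ is *null*: $M\vec y$ reduces forever for all long enough $\vec y$.
- $M$ is *top*: $M\vec y$ reduces to an abstraction for all $\vec y$.

In the first case, the least suitable length of $\vec y$ is the *arity* of $M$, and for that length $M=_\beta\lambda\vec y.x\vec A$. By standardisation, the case, the head, and $\vec A$ up to $=_\beta$ are invariant under $=_\beta$. Null and top terms remain so under substitution and application. A top term is above every term for $\lesssim$.

**Definition 3.1.** The relation $\sqsubseteq_0$ is total. We have $M\sqsubseteq_{r+1}N$ if $M$ is not solvable, or $N$ is top, or, for long enough fresh $\vec y$,
$$M\vec y\Rightarrow x\vec A,\qquad N\vec y\Rightarrow x\vec B,\qquad \vec A\sqsubseteq_r\vec B.$$
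We put ${\sqsubseteq}\triangleq\bigcap_r{\sqsubseteq_r}$.

These relations are reflexive, invariant under $=_\beta$, and decreasing in $r$. For fresh $y$, $M\sqsubseteq_rN$ iff $My\sqsubseteq_rNy$. We never use transitivity of $\sqsubseteq$, which fails.

**Lemma 3.2.**

1. *If $M\{\mathsf P_k/x\}\sqsubseteq_rN\{\mathsf P_k/x\}$ for all large $k$, then $M\sqsubseteq_rN$.*
2. *Let $x_i,y_i$ be variables. If $x_0x_1\dots x_n\sqsubseteq_rB$ and $y_i\sqsubseteq_r x_i\theta$ for all $i$, then $y_0y_1\dots y_n\sqsubseteq_rB\theta$.*

*Proof.* Both parts are by induction on $r$. Let $r>0$.

(1) We may assume that $M$ is solvable and $N$ is not top. For large $k$ the term $M\{\mathsf P_k/x\}$ is solvable, so $N$ is not null. Write $M\vec y\Rightarrow uA_1\dots A_m$ and $N\vec y\Rightarrow vB_1\dots B_n$.

Substitute $\mathsf P_k$ for $x$ and apply both terms to fresh $w_1,\dots,w_{k+1}$. The first head stays $u$ if $u\ne x$, and becomes $w_{k+1-m}$ otherwise. In either case the first $m$ arguments are the $A_i\{\mathsf P_k/x\}$. The second term behaves likewise. Equality of heads and of numbers of arguments forces $u=v$ and $m=n$. The induction hypothesis gives $A_i\sqsubseteq_{r-1}B_i$.

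(2) If $B$ or $x_0\theta$ is top, so is $B\theta$. Otherwise, after applying all terms to the same fresh variables, we may assume
$$B\Rightarrow x_0B_1\dots B_n,\qquad (x_0\theta)\,v_1\dots v_n\Rightarrow y_0C_1\dots C_n,$$
with $\vec v$ fresh, $x_i\sqsubseteq_{r-1}B_i$ and $v_i\sqsubseteq_{r-1}C_i$. Then $B\theta\Rightarrow y_0(C_1\rho)\dots(C_n\rho)$, where $v_i\rho=B_i\theta$. Two uses of the induction hypothesis give $y_i\sqsubseteq_{r-1}B_i\theta$ and then $y_i\sqsubseteq_{r-1}C_i\rho$. ∎

To relate $\sqsubseteq$ to evaluation, we allow abstractions to be *marked*. Reduction copies marks and otherwise ignores them. Let $\underline M$ be $M$ with all its abstractions marked. We write $P{\Downarrow_j}$ if $P$ reduces in at most $j$ steps to an *unmarked* abstraction, and $P{\Downarrow}$ if this holds for some $j$.

Define relations $\preceq_k$ between closed terms, with marks allowed only on the left. The relation $\preceq_{-1}$ is total. For $k\ge0$, $P\preceq_kQ$ holds if
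$$P\vec A{\Downarrow_j}\ \text{ implies }\ Q\vec B{\Downarrow_j},\qquad\text{for all } 0\le j\le k\text{ and }\vec A\preceq_{j-1}\vec B.$$
Define $\preceq'_k$ by the same recursion, with the weaker conclusion $Q\vec B{\Downarrow}$. Both families decrease with $k$.

**Lemma 3.3.**

1. *If $D$ is unmarked and $\theta\preceq_k\theta'$, then $D\theta\preceq_kD\theta'$. The same holds for $\preceq'_k$.*
2. *If $x\sqsubseteq B$, then $x\lesssim B$.*

*Proof.* (1) We use induction on $D$, for all $k$. For an application, move its argument to the list. For an abstraction with an empty list, the right side has already converged. With a nonempty list, both sides take one step, and we use the hypothesis for the body at index $j-1$.

(2) We show by induction on $k$ that $x\sqsubseteq B$ and $P\preceq'_kx\theta$ imply $P\preceq'_kB\theta$. This suffices, since $x\theta\preceq'_kx\theta$ by (1).

The claim is clear if $B$ is top. Otherwise $B=_\beta\lambda y_1\dots y_m.xB_1\dots B_m$ with $y_i\sqsubseteq B_i$. Let $j\le k$, $\vec A\preceq'_{j-1}\vec C$ and $P\vec A{\Downarrow_j}$. If $\vec C$ has fewer than $m$ elements, $B\theta\,\vec C$ converges. Otherwise, extending $\theta$ to $\rho$ by $y_i\rho=C_i$,
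$$B\theta\,\vec C=_\beta(x\theta)(B_1\rho)\dots(B_m\rho)\,C_{m+1}\dots$$
By induction $A_i\preceq'_{j-1}B_i\rho$, so this term converges. ∎

The next lemma finds a term below $N$ that is as fast as $M$, in computations whose final abstraction does not come from $M$.

**Lemma 3.4 (Interpolation).** *Let $M\sqsubseteq N$ and $k\ge-1$. There is $X\lesssim N$ such that $\underline M\theta\preceq_jX\theta'$ whenever $j\le k$ and $\theta\preceq_j\theta'$. Moreover $\mathrm{fv}(X)\subseteq\mathrm{fv}(M)\cap\mathrm{fv}(N)$, and $X\in\{\Omega,N\}$ if $N$ is a variable.*

*Proof.* We use induction on $k$, taking $X=\Omega$ for $k=-1$. For $k\geq 0$, we must ensure that $\underline M\theta\,\vec C{\Downarrow_j}$ implies $X\theta'\vec C'{\Downarrow_j}$ whenever $j\le k$, $\theta\preceq_j\theta'$ and $\vec C\preceq_{j-1}\vec C'$.

If $M$ is not solvable, take $X=\Omega$: the term $\underline M\theta\,\vec C$ diverges or stops at a marked abstraction. If $N$ is top, take $X=\mathsf O_{k+1}$: convergence within $j$ steps forces $|\vec C|\le j$, and $X\vec C'$ then converges in $|\vec C|$ steps.

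Otherwise let $a,b$ be the arities of $M,N$, so that
$$Mx_1\dots x_a\Rightarrow yA_1\dots A_m,\qquad Nx_1\dots x_b\Rightarrow yB_1\dots B_n,\qquad a-m=b-n.$$
Put $c=\min(a,b)$ and $p=\min(m,n)$. For $i\le p$, let $X_i$ be given by induction for $A_i\sqsubseteq B_i$ and $k-1$. Take
$$X\triangleq\lambda x_1\dots x_c.\,yX_1\dots X_p.$$
The two side conditions hold. If $a\ge b$, then $X\lesssim N$ by precongruence. If $a<b$, we also use the law $Q\lesssim\lambda x.Qx$ for fresh $x$, and $x_{a+h}\lesssim B_{m+h}$, which follows from Lemma 3.3(2).

Suppose $\underline M\theta\,\vec C{\Downarrow_j}$. Then $|\vec C|\ge a$, for otherwise the final abstraction would be marked. Extend $\theta,\theta'$ to $\rho,\rho'$ by $x_h\rho=C_h$ and $x_h\rho'=C'_h$ for $h\le a$. Then:

- $\underline M\theta\,\vec C$ reaches $(y\underline{A_1}\dots\underline{A_m})\rho\;C_{a+1}\dots$ in at least $a$ steps;
- $X\theta'\vec C'$ reaches $(yX_1\dots X_p)\rho'\,C'_{c+1}\dots$ in $c\le a$ steps.

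We have $y\rho\preceq_{j-a}y\rho'$. The two argument lists have equal length and are related by $\preceq_{j-1}$. For the first $p$ positions, this is the induction hypothesis. If $a>b$, apply that hypothesis also to $A_{n+h}\sqsubseteq x_{b+h}$. It gives $\underline{A_{n+h}}\rho\preceq_{j-1}C'_{b+h}$ or $\underline{A_{n+h}}\rho\preceq_{j-1}\Omega$, and the latter implies the former. The remaining positions are related by assumption. Hence $X\theta'\vec C'$ converges within $c+j-a\le j$ steps. ∎

**Lemma 3.5.** *$M\sqsubseteq N$ iff, for all unmarked closing $\theta$ and unmarked closed $\vec L$, $\underline M\theta\vec L{\Downarrow}$ implies $N\theta\vec L{\Downarrow}$.*

*Proof.* Write $M\le N$ for the second condition. Lemmas 3.3(1) and 3.4 give ${\sqsubseteq}\subseteq{\le}$. We prove ${\le}\subseteq{\sqsubseteq_r}$ by induction on $r$.

Let $M\le N$, with $M\vec y\Rightarrow xA_1\dots A_m$ and $N$ not top. Substituting $\top$ for $x$ and $\Omega$ for the other variables shows that $N\vec y\Rightarrow xB_1\dots B_n$, for long enough $\vec y$.

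Now substitute $\mathsf P_k$ for $x$, with $k\ge m,n$. The further arguments $\Omega^{k-m}\,\top\,\Omega^k$ bring $\top$ to the head on the left. On the right they bring $\Omega$ to the head unless $n=m$. So $n=m$.

The further arguments $\Omega^{k-m}\,\mathsf U^k_i$ show that $A_i\{\mathsf P_k/x\}\le B_i\{\mathsf P_k/x\}$, since removing the marks from copies of $\mathsf P_k$ preserves $\Downarrow$. We conclude by induction and Lemma 3.2(1). ∎

Write $M'\le_\Omega M$ if $M'$ is obtained from $M$ by a sequence of β-conversions and replacements of subterms by $\Omega$.

**Corollary 3.6.**

1. *If $M_1\sqsubseteq N_1$ and $M_2\sqsubseteq N_2$, then $M_1M_2\sqsubseteq N_1N_2$.*
2. *If $M'\le_\Omega M\sqsubseteq N\lesssim N'$, then $M'\sqsubseteq N'$.*
3. *If $M$ is closed and $M\sqsubseteq N\theta$ for all closing $\theta$, then $M\sqsubseteq N$.*
4. *If $x\sqsubseteq_rB\lesssim C$, then $x\sqsubseteq_rC$.*

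*Proof.* Parts (1)–(3) follow from Lemma 3.5. For (1), replace $\underline{M_1}$ and $\underline{M_2}$ by interpolants. For (2), an inserted $\Omega$ never reaches the head in a convergent computation.

For (4), define $T^m_0(x)\triangleq\Omega$ and
$$T^m_{r+1}(x)\triangleq\lambda y_1\dots y_m.\,x\,T^m_r(y_1)\dots T^m_r(y_m).$$
By induction on $r$, $T^m_r(x)\sqsubseteq x$ for all $m$. A second induction shows that $x\sqsubseteq_rB$ iff $T^m_r(x)\sqsubseteq B$ for all large $m$. Indeed, increasing $m$ beyond the arity of a solvable $B$ only adds comparisons of the form $T^m_{r-1}(y)\sqsubseteq y$. Now apply (2). ∎

### 3.2. The identity

Say that $B$ *tracks* $x$ if $x\theta\lhd B\theta$ for every closing $\theta$. For instance, if $\mathsf U^k_i\lhd N$, then $Nx_1\dots x_k$ tracks $x_i$. Note also that $\mathsf O_l\lhd N$ implies $\mathsf O_l\lesssim N$, by (abs).

**Lemma 3.7.** *If $B$ tracks $x$, then $x\sqsubseteq B$, and hence $x\lesssim B$.*

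*Proof.* We show $x\sqsubseteq_rB$ by induction on $r\ge1$, for all $B$ and $x$. We may assume that $B$ is not top.

*Base case.* Let $\theta$ send $x$ to $\mathsf O_l$ and the other variables to $\Omega$. Then $\mathsf O_l\lesssim B\theta$. Taking $l$ large shows that $By_1\dots y_e\Rightarrow xB_1\dots B_m$ for some $e,m$. Since $B\theta\,\Omega^{e+l-m}$ diverges, $m\le e$.

Suppose $m<e$, and let $\theta$ send $x$ to $\mathsf U^{m+1}_{m+1}$ instead. Then $\mathsf O_l\lhd B\theta\,\Omega^m\,\mathsf O_l$ for all $l$. But $B\theta\,\Omega^m\,\mathsf O_l\,\Omega^{e-m}$ diverges, a contradiction for $l>e-m$. So $m=e$, and $x\sqsubseteq_1B$.

*Two consequences of the statement for $r$.*

(a) If $I\,\mathsf O_l\lhd N$, then $\mathsf O_l\lesssim N$.

This is clear for clause (red). Clause (app) gives $I\lhd J$ and $J\,\mathsf O_l\lesssim N$. As $Ju$ tracks $u$, it is top or β-equal to a term $\lambda y_1\dots y_n.uJ_1\dots J_n$. In both cases $\mathsf O_l\lesssim J\,\mathsf O_l$.

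(b) If $I\,\mathsf U^h_j\lhd N$, then $w_j\sqsubseteq_{r-1}Nw_1\dots w_h$.

For clause (red), use the induction hypothesis. Clause (app) gives $I\lhd J$, $\mathsf U^h_j\lhd U$ and $JU\lesssim N$. By Corollary 3.6(4), it suffices to treat $JU$ in place of $N$. This is immediate if $Ju$ is top. Otherwise, for large $n$, the induction hypothesis gives
$$Ju\,w_1\dots w_n\Rightarrow uJ_1\dots J_n\ \text{ with } w_s\sqsubseteq_{r-1}J_s,\qquad v_jv_{h+1}\dots v_n\sqsubseteq_rUv_1\dots v_n.$$
Lemma 3.2(2) yields first $w_s\sqsubseteq_{r-1}J_s\{U/u\}$, and then $w_jw_{h+1}\dots w_n\sqsubseteq_{r-1}JUw_1\dots w_n$. This proves (b).

*Inductive step.* Let $By_1\dots y_m\Rightarrow xB_1\dots B_m$, and suppose $y_i\not\sqsubseteq_rB_i$ for some $i$. Unfolding Definition 3.1 gives a *fault* of length $d\le r$ starting at $(y_i,B_i)$. By this we mean a sequence $(u_1,C_1),\dots,(u_d,C_d)$ such that:

- for each $s<d$, $C_sw_1\dots w_h\Rightarrow u_sD_1\dots D_h$ for some fresh $\vec w$, and $(u_{s+1},C_{s+1})=(w_j,D_j)$ for some $j$;
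- $u_d\not\sqsubseteq_1C_d$.

Conversely, a fault of length $d$ shows that $u_1\not\sqsubseteq_dC_1$.

Suppose first that $C_d$ is null or has a head other than $x$. Then the fault survives the substitution $\{\mathsf U^m_i/x\}$. But $B_i\{\mathsf U^m_i/x\}=_\beta B\{\mathsf U^m_i/x\}\,\vec y$ tracks $y_i$. This contradicts the induction hypothesis.

Hence $C_d\vec v\Rightarrow xG_1\dots G_n$. Choose $k\ge m,n$, and let $Z\triangleq\lambda x_1\dots x_kz.\,z\,x_i$. For closed $L$, let $\sigma_L$ send $x$ to $Z$, $y_i$ to $L$, and the other free variables of $B\vec y$ to $\Omega$. From $Z\lhd B\sigma_L$ we obtain
$$I\,L\ \lhd\ (B\vec y)\sigma_L\;\Omega^{k-m}\,I\ =_\beta\ B_i\sigma_L.$$
Moreover $C_d\sigma_L\,\Omega^q$ diverges, where $q=|\vec v|+k-n+1$ does not depend on $L$.

If $d=1$, taking $L=\mathsf O_{q+1}$ contradicts (a).

If $d\ge2$, let $h,j,\vec w$ be those of the first link of the fault, and take $L=\mathsf U^h_j$. Then $B_i\sigma_L\,\vec w\Rightarrow C_2\sigma_L$. The divergence above shows $u_d\not\sqsubseteq_1C_d\sigma_L$. So $(u_2,C_2\sigma_L),\dots,(u_d,C_d\sigma_L)$ is a fault of length at most $r-1$, contradicting (b). ∎

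### 3.3. Tuples and arbitrary terms

Lemma 3.7 lets us follow an argument through a redex, even when clause (app) separates it from the function.

**Lemma 3.8.** *Let $\lambda x_1\dots x_n.P$ and $\vec T$ be closed, and let $Q$ be a closed term or one of the $x_i$. Suppose that, for all closed $\vec A$ and $N$,*
$$P\{\vec A/\vec x\}\lhd N\quad\text{implies}\quad Q\{\vec A/\vec x\}\lhd N\vec T.$$
*Then $(\lambda\vec x.P)\vec A\lhd N$ also implies $Q\{\vec A/\vec x\}\lhd N\vec T$.*

*Proof.* An induction on $n$, using (red) or (app) at each step, gives $j\le n$ and terms $N_0,N_{j+1},\dots,N_n$ with
$$(\lambda x_{j+1}\dots x_n.P)\{A_1/x_1,\dots,A_j/x_j\}\lhd N_0,\qquad A_h\lhd N_h\ \ (h>j),\qquad N_0N_{j+1}\dots N_n\lesssim N.$$
By the hypothesis, $Q\{\vec C/\vec x\}\lhd N_0C_{j+1}\dots C_n\vec T$ for all closed $\vec C$ beginning with $A_1,\dots,A_j$.

If $Q$ is closed, or $Q=x_i$ with $i\le j$, take $C_h=N_h$ for $h>j$. If $Q=x_i$ with $i>j$, then $N_0N_{j+1}\dots N_{i-1}\,x_i\,N_{i+1}\dots N_n\vec T$ tracks $x_i$. Lemma 3.7 gives $N_i\lesssim N\vec T$, and we have $A_i\lhd N_i$. ∎

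For closed terms, say that $M$ *guarantees* $B$ if $M\lhd N$ implies $B\sqsubseteq N$ for all $N$.

**Lemma 3.9.** *If $m\le k$ and each $A_i$ guarantees $B_i$, then $\mathsf P_kA_1\dots A_m$ guarantees $\mathsf P_kB_1\dots B_m$.*

*Proof.* Let $l\ge k$ and $i\le l$. For arbitrary closed $A_1,\dots,A_l$ and $N$:

- $\mathsf U^l_iA_1\dots A_l\lhd N$ implies $A_i\lhd N$;
- $\mathsf P_lA_1\dots A_k\lhd N$ implies $A_i\lhd NA_{k+1}\dots A_l\,\mathsf U^l_i$;
- $\mathsf P_kA_1\dots A_m\lhd N$ implies $A_i\lhd NA_{m+1}\dots A_k\,\mathsf P_l\,A_{k+1}\dots A_l\,\mathsf U^l_i$.

These are instances of Lemma 3.8, with $n=l,k,m$ respectively, and with $Q=x_i$ if $i\le n$ and $Q=A_i$ otherwise. The hypothesis of that lemma is trivial for the first item. For each of the others it follows from (abs) and the preceding item.

Now let $\mathsf P_kA_1\dots A_m\lhd N$, with $N$ not top. Put $B_i\triangleq x_i$ for $i>m$, and
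$$Q_i\triangleq Nx_{m+1}\dots x_k\,\mathsf P_l\,x_{k+1}\dots x_l\,\mathsf U^l_i.$$
The third item gives $B_i\sqsubseteq Q_i$, by Corollary 3.6(3) for $i\le m$ and by Lemma 3.7 for $i>m$.

Choose $e\ge k$ such that $Nx_{m+1}\dots x_k\,z\,x_{k+1}\dots x_e$ diverges or reduces to some $vN_1\dots N_n$, and let $l$ be large. In the divergent case $Q_l$ is null. If $v\ne z$ or $n\ne e$, then $Q_{l-1}$ and $Q_l$ are solvable with the same head. Each possibility contradicts $x_{l-1}\sqsubseteq Q_{l-1}$ or $x_l\sqsubseteq Q_l$.

So $v=z$ and $n=e$, and $Q_i\Rightarrow N_i\{\mathsf P_l/z\}$ for $i\le e$. Lemma 3.2(1) gives $B_i\sqsubseteq N_i$ for all $i\le e$. This is $\mathsf P_kB_1\dots B_m\sqsubseteq N$. ∎

For arbitrary terms we use the labelled terms $t::=x\mid\lambda x.t\mid tt\mid t^n$, where $n\in\mathbb N$. Their reduction rules, applicable in any context, are
$$(\lambda x.t)^{n+1}s\rightsquigarrow(t\{s^n/x\})^n,\qquad (t^n)^m\rightsquigarrow t^{\min(n,m)}.$$
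This reduction is strongly normalising, being part of the labelled reduction of [Bar84, §14.1]. It is left-linear and its only critical pair, from three successive labels, is joinable. Hence it is confluent.

Let $|t|$ be $t$ without labels. Call subterms $(\lambda x.u)^0s$ and $(\lambda x.u)s$ *blocked*; they remain blocked under reduction and substitution. Let $\varphi(t)$ be obtained by replacing the outermost blocked subterms by $\Omega$ and erasing labels. Inspecting the rules shows that $t\rightsquigarrow t'$ implies $\varphi(t')\le_\Omega\varphi(t)$.

Let $\omega(t)$ be the image under $\varphi$ of the normal form of $t$. Normalising $t_1$ and $t_2$ first, we obtain
$$\omega(t_1t_2)\le_\Omega\omega(t_1)\,\omega(t_2).\tag{1}$$

**Lemma 3.10.** *If $M\lhd N$, then $M\sqsubseteq N$.*

*Proof.* We claim that for each $t$ there is $K$ such that $|t|\theta$ guarantees $\omega(t)\theta$ whenever $\theta$ maps each free variable to some $\mathsf P_k$ with $k\ge K$.

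We use induction on the union of $\rightsquigarrow$ and the passage to a proper subterm. This is well founded because $\rightsquigarrow$ is terminating and closed under contexts. Each case uses finitely many smaller terms, independent of $\theta$, and we take $K$ above their bounds. Let $|t|\theta\lhd N$.

- If $t=s^n$, use the hypothesis for $s$.
- If $t=\lambda x.s$, then (abs) and the hypothesis for $s$ give $\omega(s)\theta\{\mathsf P_k/x\}\sqsubseteq N\mathsf P_k$ for all large $k$. By Lemma 3.2(1), $\omega(s)\theta\sqsubseteq Nx$. Hence $\omega(t)\theta\sqsubseteq N$.
- If $|t|=x|t_1|\dots|t_m|$ for subterms $t_i$ of $t$, then $\omega(t)=x\,\omega(t_1)\dots\omega(t_m)$. Take $K\ge m$ and apply Lemma 3.9.
- Otherwise $t=t_1t_2$ and $|t|\to M'$. If (app) holds, use the hypotheses for $t_1,t_2$, then (1) and Corollary 3.6(1,2). If (red) holds, merge the labels on the abstraction of the head redex. If this redex is then blocked, $\omega(t)\theta$ is null. If not, contracting it gives $t'$ with $|t'|=M'$ and $\omega(t')=\omega(t)$, and we use the hypothesis for $t'$.

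This proves the claim. Now let $M\lhd N$ and fix $r$. Reduce $M$, in some number $n$ of β-steps, to a term $M'$ in which all solvable nodes of the first $r$ levels of the Böhm tree are in head normal form. Let $t$ be $M$ with label $n$ on every abstraction.

Each β-step lowers the least label by at most one, so $t\rightsquigarrow^*t'$ with $|t'|=M'$. Therefore $\omega(t)=\omega(t')$ retains all those nodes. By the claim, $\omega(t)\sqsubseteq N$. Since $\sqsubseteq_r$ requires nothing at unsolvable nodes or below these levels, $M\sqsubseteq_rN$. ∎

### 3.4. From trees to similarity

For closed terms, write $M\lesssim_nN$ if $M\vec L{\Downarrow_n}$ implies $N\vec L{\Downarrow}$ for all closed $\vec L$. Section 5 shows that these relations are not all closed under application. Their intersections with $\sqsubseteq$ are.

**Lemma 3.11.** *Let $\theta\sqsubseteq\theta'$ and $\theta\lesssim_n\theta'$ be closing substitutions for $D$. If $D\theta{\Downarrow_j}$ with $j\le n$, then $D\theta'{\Downarrow}$.*

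*Proof.* We use induction on $j$, and then on the number of free variable occurrences in $D$. If $D$ is an abstraction, the result is immediate. If $D\to D'$, use the hypothesis for $j-1$.

Otherwise $D=u\vec A$. Lemma 3.4 gives a closing substitution $\xi$ with $\underline\theta\preceq_j\xi\lesssim\theta'$. The final abstraction of the computation of $(u\theta)(\vec A\theta)$ descends from a unique abstraction in that term.

If that abstraction lies in the head occurrence of $u\theta$, then $(u\theta)(\vec A\underline\theta){\Downarrow_j}$. By Lemma 3.3(1), $(u\theta)(\vec A\xi){\Downarrow_j}$. Since $u\theta\lesssim_nu\theta'$, we get $(u\theta')(\vec A\xi){\Downarrow}$. As $\xi\lesssim\theta'$, $D\theta'{\Downarrow}$.

Otherwise $(u\underline\theta)(\vec A\theta){\Downarrow_j}$, and so $(u\xi)(\vec A\theta){\Downarrow_j}$. The term $(u\xi)\vec A$ has fewer free occurrences than $D$. By induction $(u\xi)(\vec A\theta'){\Downarrow}$, and again $D\theta'{\Downarrow}$. ∎

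**Theorem 3.12.** *In call-by-name, ${\lhd}\subseteq{\lesssim}$.*

*Proof.* We show that $M\lhd N$ implies $M\lesssim_nN$, by induction on $n$ and then on the size of $M$. Let $M\vec L{\Downarrow_n}$.

For (abs) with $\vec L$ empty, $N{\Downarrow}$ is given. For (abs) with $\vec L$ nonempty, and for (red), take one step and use the hypothesis for $n-1$.

For (app), $M_i\lesssim_nN_i$ by induction, and $M_i\sqsubseteq N_i$ by Lemma 3.10. Lemma 3.11 with $D=u_1u_2\vec L$ gives $N_1N_2\vec L{\Downarrow}$. Hence $N\vec L{\Downarrow}$. ∎

## 4. Call-by-value λ-calculus

In call-by-value, finite projections are definable [MST96]:
$$\pi_0\triangleq\lambda f.\lambda x.\Omega,\qquad\pi_{n+1}\triangleq\lambda f.\lambda x.\,\pi_n(f(\pi_nx)).$$
For closed terms $M$ and closed values $F$,
$$\pi_{n+1}FM\approx\pi_n(F(\pi_nM)),\qquad\pi_nM\lesssim M,\qquad\pi_m(\pi_nM)\approx\pi_{\min(m,n)}M.\tag{2}$$
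The first law follows by reduction, and the others from it by induction. They also give $\pi_nM\lesssim\pi_{n+1}M$.

We record projections by labels, now with the grammar
$$t::=x\mid\lambda^nx.t\mid tt\mid[t]_n.$$
The *rank* of $t$ is its largest label. Let $v,w$ range over closed labelled abstractions, and put $(\lambda^nx.t)|_m\triangleq\lambda^{\min(n,m)}x.t$. Closed terms reduce, anywhere outside abstractions, by
$$(\lambda^{n+1}x.t)\,v\rightsquigarrow[\,t\{v|_n/x\}\,]_n,\qquad[v]_n\rightsquigarrow v|_n.$$

The erasure $|t|$ removes labels and brackets. The interpretation $t^\dagger$ is the ordinary term defined by
$$x^\dagger=x,\qquad(ts)^\dagger=t^\dagger s^\dagger,\qquad[t]_n^\dagger=\pi_nt^\dagger,$$
with $(\lambda^nx.t)^\dagger$ the value obtained from $\pi_n(\lambda x.t^\dagger)$ in one step. It commutes with substitution. By (2), $t\rightsquigarrow s$ implies $t^\dagger\approx s^\dagger$, and $t^\dagger\lesssim|t|$.

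**Structure of the proof.** A function with label $n+1$ need only be tested on values of rank at most $n$ (Lemma 4.1). With these tests, the moves of Definition 2.4 are well founded (Lemma 4.2), so we can reason by induction on them.

**Lemma 4.1.** *Let $F,V,\vec W$ be closed values with $F(\pi_nV)\vec W{\Downarrow}$. There is $v$ of rank at most $n$ such that $|v|\lesssim V$ and $Fv^\dagger\vec W{\Downarrow}$.*

*Proof.* We replace $V$ by a finite normal approximant, which we then label.

*Approximants.* For a possibly open $P$, put $P^{(0)}\triangleq\Omega$ and
$$P^{(k+1)}\triangleq\begin{cases}\Omega&\text{if }P\text{ reduces forever},\\ x&\text{if }P\Rightarrow x,\\ \lambda x.Q^{(k)}&\text{if }P\Rightarrow\lambda x.Q,\\ (\lambda z.(E[z])^{(k)})\,(y\,W^{(k+1)})&\text{if }P\Rightarrow E[yW].\end{cases}$$
In the last case $z$ is fresh and $W^{(k+1)}$ is given by the two preceding cases. Since $E[M]\approx(\lambda z.E[z])M$, we have $P^{(k)}\lesssim P$.

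Define relations $\trianglelefteq_j$ on closed values and $\trianglelefteq^e_j$ on closed terms:

- $\lambda x.P\trianglelefteq_jW$ if $P\{U/x\}\trianglelefteq^e_iWU'$ for all $i<j$ and $U\trianglelefteq_iU'$;
- $M\trianglelefteq^e_jN$ if, whenever $M$ reaches a value $U$ in $i<j$ steps, $N\Rightarrow U'$ with $U\trianglelefteq_{j-i}U'$.

They decrease with $j$. Splitting an evaluation into argument, function and body shows that $\trianglelefteq^e_j$ is closed under application. By induction on $D$, it follows that $\theta\trianglelefteq_j\theta'$ implies $D\theta\trianglelefteq^e_jD\theta'$.

We show by induction on $k$ that $P\theta\trianglelefteq^e_jP^{(k)}\theta'$ whenever $j\le k$ and $\theta\trianglelefteq_j\theta'$. This is vacuous for $k=0$, and for $P$ reducing forever. At $k+1$, the hypothesis gives $W\theta\trianglelefteq_jW^{(k+1)}\theta'$ for all values $W$. This settles the case where $P$ reduces to a value.

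Suppose $P\Rightarrow E[yW]$ and $P\theta$ converges in fewer than $j$ steps. Then $(yW)\theta$ reaches a value $U$ in $i$ steps, with $1\le i<j$. Hence $(yW^{(k+1)})\theta'\Rightarrow U'$ with $U\trianglelefteq_{j-i}U'$. We conclude by the hypothesis for $E[z]$ at index $j-i\le k$, sending $z$ to $U$ and $U'$.

In particular $V\trianglelefteq_kV^{(k)}$ for $k\geq 1$. So $F(\pi_nV^{(k)})\vec W{\Downarrow}$ for large $k$.

*Labelling.* Approximants belong to the grammar
$$W::=x\mid\lambda x.Q,\qquad Q::=\Omega\mid W\mid(\lambda z.Q)(yW).$$
Let $Q^\bullet$ be the interpretation of $Q$ with every abstraction labelled $n$. It suffices to show $\pi_nW\lesssim W^\bullet$ for closed $W$ in this grammar; we then take for $v$ this labelling of $V^{(k)}$.

The case $n=0$ is immediate. Let $n=m+1$, and let $\theta$ range over substitutions of closed values $U$ with $U\approx\pi_nU$. We prove by induction on the grammar that
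$$\pi_n(W\theta)\lesssim W^\bullet\theta,\qquad\pi_m(Q\theta)\lesssim Q^\bullet\theta.$$
The cases $W=x$, $Q=\Omega$ and $Q=W$ follow from (2).

Let $W=\lambda x.Q$. Both sides converge. For an argument $U$, let $U'$ be the value of $\pi_mU$. Then $U'\approx\pi_nU'$, and
$$\pi_n(W\theta)\,U\approx\pi_m(\pi_m(Q\theta\{U'/x\}))\lesssim\pi_m(Q^\bullet\theta\{U'/x\})\approx(W^\bullet\theta)\,U.$$

Let $Q=W_0(yW)$, and put $G\triangleq(y\theta)(W^\bullet\theta)$. Since $y\theta\approx\pi_n(y\theta)$,
$$(yW)\theta\approx\pi_m\big((y\theta)(\pi_m(W\theta))\big)\lesssim\pi_mG.$$
Therefore $\pi_m(Q\theta)\lesssim\pi_m((W_0\theta)(\pi_mG))\approx\pi_n(W_0\theta)\,G\lesssim Q^\bullet\theta$. ∎

Let $\succ$ be the relation on closed labelled terms consisting of $\rightsquigarrow$ and the pairs
$$t_1t_2\succ t_i,\qquad[t]_n\succ t,\qquad\lambda^{n+1}x.t\succ t\{v/x\}\quad(v\text{ of rank at most }n).$$

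**Lemma 4.2.** *There is no infinite $\succ$-chain.*

*Proof.* Call a term *terminating* if no infinite chain starts from it. Call it *computable* if, in addition, every value it reduces to is *good*, where:

- $\lambda^0x.s$ is good;
- $\lambda^{n+1}x.s$ is good if it is terminating and $[s\{w/x\}]_n$ is computable for every good $w$ with outermost label at most $n$.

This is a definition by induction on the outermost label, since the values reached from $[t]_n$ have outermost label at most $n$. Good values are computable, and reduction preserves computability.

(i) *$[t]_m$ is computable iff $t$ is terminating and $v|_m$ is good for every value $v$ that $t$ reduces to.* The direct implication is clear. The converse is by $\succ$-induction on $t$: the successors of $[t]_m$ are $t$, the terms $[t']_m$ with $t\rightsquigarrow t'$, and $t|_m$ if $t$ is a value.

(ii) *If $v$ is good, so is $v|_m$.* We use induction on the outermost label. The only case to check is $v=\lambda^{n+1}x.s$ with $1\le m\le n$. Every successor of $v|_m$ is one of $v$, so $v|_m$ is terminating. Let $w$ be good with outermost label below $m$. By (i), $s\{w/x\}$ is terminating and $v'|_n$ is good for each of its values $v'$. By induction $v'|_{m-1}$ is good, and (i) concludes.

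In particular, $[t]_m$ is computable whenever $t$ is.

(iii) *If $t_1,t_2$ are computable, so is $t_1t_2$.* We use $\succ$-induction on the pair. The successors $t_1,t_2$ are terminating. A reduction inside either gives a computable term by induction. A reduction at the root gives a computable term by (ii) and the goodness of $t_1$.

Finally, we show that $t\theta$ is computable whenever $t$ has rank at most $h$ and $\theta$ substitutes good values. We use induction on $h$, and then on $t$. By the above, only $t=\lambda^{n+1}x.s$ remains.

For every good $w$, the inner hypothesis makes $s\theta\{w/x\}$ computable, and hence also $[s\theta\{w/x\}]_n$. A successor of $t\theta$ has the form $s\theta\{v/x\}$ with $v$ of rank at most $n<h$. This $v$ is good by the outer hypothesis, so the successor is terminating. Thus $t\theta$ is good. ∎

**Lemma 4.3.** *If $|t|\lhd N$, then $t^\dagger\lesssim N$.*

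*Proof.* We use $\succ$-induction on $t$.

If $t=[s]_n$, then $t^\dagger\lesssim s^\dagger\lesssim N$. If $t=\lambda^0x.s$, then $t^\dagger=\lambda x.\Omega$ and $N{\Downarrow}$, which suffices.

Let $t=\lambda^{n+1}x.s$. Again $N{\Downarrow}$. If $t^\dagger V\vec W{\Downarrow}$, then $(\lambda x.s^\dagger)(\pi_nV)\vec W{\Downarrow}$ by (2). Lemma 4.1 gives $v$ of rank at most $n$ with $|v|\lesssim V$ and $(s\{v/x\})^\dagger\vec W{\Downarrow}$. By (abs), $|s\{v/x\}|\lhd N|v|$. By induction $(s\{v/x\})^\dagger\lesssim N|v|\lesssim NV$. So $NV\vec W{\Downarrow}$.

Let $t=t_1t_2$. For (app), use the hypotheses for $t_1,t_2$ and precongruence. For (red), if $t$ has a reduction $[v]_n\rightsquigarrow v|_n$, use the hypothesis for the reduct, which has the same erasure. Otherwise the redex contracted in $|t|$ comes from a subterm $(\lambda^nx.s)v$ lying outside all abstractions. If $n>0$, contract it and use the hypothesis. If $n=0$, its interpretation diverges. Then $t^\dagger$ diverges too, since application is strict in both positions. ∎

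**Theorem 4.4.** *In call-by-value, ${\lhd}\subseteq{\lesssim}$.*

*Proof.* Let $M\lhd N$, and suppose that $M\vec V$ converges in $n$ steps. Label every abstraction of $M$ and $\vec V$ with $n$, obtaining $t$ and $\vec v$. Each β-step lowers the least label by at most one, so $t\vec v$ reduces to a value. Hence $t^\dagger\vec v^{\,\dagger}{\Downarrow}$. We have $t^\dagger\lesssim N$ by Lemma 4.3, and $\vec v^{\,\dagger}\lesssim\vec V$. So $N\vec V{\Downarrow}$. ∎

Lemma 2.5 and Theorems 3.12 and 4.4 together prove Theorem 2.2.

## 5. An example

We return to call-by-name. A monotone function $g$ is $\mathbf{ws}$-*compatible* if $g\circ\mathbf{ws}\subseteq\mathbf{ws}\circ g$. The companion of $\mathbf{ws}$ is the largest such function [Pou16].

**Proposition 5.1.** *The function $\mathcal C$ is not below the companion of $\mathbf{ws}$.*

*Proof.* Let $\lesssim_{-1}$ be the total relation. Distinguishing whether the left term reduces or is an abstraction gives ${\lesssim_n}=\mathbf{ws}(\lesssim_{n-1})$. By induction, every compatible $g$ satisfies $g(\lesssim_n)\subseteq{\lesssim_n}$. It therefore suffices to show that $\lesssim_3$ is not closed under application.

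With $G\triangleq\lambda abc.a$, take
$$\begin{aligned}M_1&\triangleq\lambda f.f\,I,&N_1&\triangleq\lambda f.f\,(\lambda w.f\,G\,\Omega\,\Omega),\\ M_2&\triangleq\lambda x.x\,(\lambda y.\Omega),&N_2&\triangleq\lambda x.x\,(x\,I\,\top\,\top\,\Omega).\end{aligned}$$
Then $M_1M_2{\Downarrow_3}$, whereas $N_1N_2\Rightarrow N_2\,G\,\Omega\,\Omega\Rightarrow G\,I\,\top\,\top\,\Omega\Rightarrow\Omega$.

We check that $M_i\lesssim_3N_i$. The empty list of arguments is immediate. Suppose $M_iL\vec T{\Downarrow_3}$, and let $u$ be fresh. Within two steps, $Lu\vec T$ reaches an abstraction or a term $u\vec C$. In the first case $N_iL\vec T{\Downarrow}$. The second case takes at least one step, and we examine it for each $i$.

For $i=2$, the list $\vec C$ must be empty. Then either $\vec T$ is empty and $L\approx I$, or $\vec T$ has one element and $L=\lambda ab.a$. The term $N_2L\vec T$ is bisimilar to $\top\,\top\,\Omega$ or to $\top\,\Omega$ respectively, so it converges.

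For $i=1$, if $\vec C$ is empty, then $N_1L\vec T$ reaches an abstraction. Otherwise $u\vec C$ is reached in exactly one step, and $\vec C$ is a single term $C$ such that $C\{I/u\}$ is an abstraction. There are two possibilities:

- $L=I$ and $\vec T=C$; then $N_1L\vec T\Rightarrow G\,\Omega\,\Omega$, which converges;
- $L=\lambda u.uC$ and $\vec T$ is empty; then $N_1L\Rightarrow C\{G/u\}$, which is an abstraction. ∎

## 6. Conclusions

We have shown that up-to-context is sound for applicative simulation and bisimulation in the pure call-by-name and call-by-value λ-calculi. In these calculi the technique can be used without the environments and related arguments of [MPS21].

The techniques below $\mathcal F$ can be combined freely. By Proposition 5.1, however, combinations with other compatible techniques do not come automatically. We have not treated up-to-context together with up-to-expansion, nor the closure of open pairs under substitution of related terms. Extensions to languages with data constructors or nondeterminism also remain to be studied.
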